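# Accelerated Conditional Gradient Method for Stochastic Submodular Maximization: The Optimal Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the oracle complexity of maximizing a monotone, $L$-smooth, DR-submodular function over a convex set of radius $D$, given unbiased gradient estimates with variance $\sigma^2$. We give a projection-free method that reaches $(1-1/e)\mathrm{OPT}-\epsilon$ in expectation using
$$O\big((LD^2/\epsilon)^{1/3}+\sigma^2D^2/\epsilon^2\big)\ \text{ stochastic gradients and }\ O(LD^2/\epsilon)\ \text{ linear optimizations.}$$
We prove matching lower bounds for all three terms. The minimax error after $N$ gradient queries is therefore $\Theta(LD^2/N^3+\sigma D/\sqrt N)$. With exact gradients, this replaces the $1/N$ rate of continuous greedy by $1/N^3$.

## 1 Introduction

Continuous DR-submodular functions form a broad class of non-concave objectives that can be maximized to within a constant factor. We study the problem
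$$\mathrm{OPT}=\max_{x\in\mathcal C}F(x),\qquad F(x)=\mathbb E_{z\sim P}[\tilde F(x,z)],\tag{1}$$
where $\mathcal C$ is convex, $F$ is monotone and DR-submodular, and only noisy gradients are available. Mokhtari, Hassani and Karbasi (2017) showed that Stochastic Continuous Greedy (SCG) attains $(1-1/e)\mathrm{OPT}-\epsilon$ with $O(1/\epsilon^3)$ stochastic gradients and as many linear optimizations. Later work reduced the sample bound to $O(1/\epsilon^2)$. For exact gradients, the best bound we know of is still the $O(LD^2/\epsilon)$ of continuous greedy.

**Our contributions.** We settle the dependence on $L,D,\sigma$ and $\epsilon$ up to absolute constants, under the assumptions used for SCG. The table assumes $\epsilon\le LD^2$.

| Method | Gradients | Access to $\mathcal C$ | Extra condition |
|---|---|---|---|
| Bian et al. (2017) | $O(LD^2/\epsilon)$ | $O(LD^2/\epsilon)$ linear steps | $\sigma=0$ |
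| Mokhtari et al. (2017) | $O(1/\epsilon^3)$ | $O(1/\epsilon^3)$ linear steps | none |
| Hassani et al. (2020) | $O(1/\epsilon^2)$ | $O(1/\epsilon)$ linear steps | Lipschitz Hessians |
| Zhang et al. (2022) | $O(1/\epsilon^2)$ | projections | none |
| **This paper** | $\Theta\big((LD^2/\epsilon)^{1/3}+\sigma^2D^2/\epsilon^2\big)$ | $\Theta(LD^2/\epsilon)$ linear steps | none |

The noiseless rate $1/N^3$ is faster than the optimal rate $1/N^2$ of smooth concave maximization. This is possible because the benchmark is $(1-1/e)\mathrm{OPT}$. An accelerated method loses value only while it moves toward the optimizer, and the resulting overlap with the optimizer makes the usual analysis of continuous greedy slack. Our method uses that slack to pay for the loss.

**Notation.** Inequalities, products, quotients, $\wedge$, $\vee$, $|\cdot|$ and $(\cdot)_+$ act coordinatewise on vectors. The norm is Euclidean, and $1_I$ is the indicator of $I$. The notation $O(\cdot)$ hides only absolute constants, except in descriptions of earlier work.

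## 2 Related Work

Continuous greedy is due to Vondrák (2008) and Calinescu et al. (2011). Bian et al. (2017) analyzed it for smooth DR-submodular functions. For Problem (1), Hassani et al. (2017) obtained the factor $1/2$ by gradient ascent, and SCG raised it to $1-1/e$. Hassani et al. (2020) reached $O(1/\epsilon^2)$ samples by variance reduction and proved an $\Omega(1/\epsilon^2)$ lower bound. Zhang et al. (2022) removed their higher-order smoothness assumption by running projected ascent on a non-oblivious auxiliary function. These results fix the order of the noise term, but they do not accelerate the smoothness term.

Our method borrows several ideas. Gradient steps at Poisson times come from the continuized acceleration of Even et al. (2021), which Wang and Wibisono (2023) extended to quasar-convex functions. Ganz Rozenman et al. (2026) use a Poisson clock in a different way, to drive matroid swaps. Solving proximal steps by Frank–Wolfe iterations is the sliding technique of Lan and Zhou (2016). The first inequality of Lemma 1 is standard, and a version of it underlies measured continuous greedy (Feldman et al., 2011).

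Our main lower bound hides the optimizer in the manner of the symmetry gap (Vondrák, 2013). It reveals one layer per query, as in Balkanski and Singer (2018) and Li, Liu and Vondrák (2020). The last of these is the closest earlier bound. It shows that $r$ adaptive rounds lose $\Omega(\min\{1/r,\log^2n/r^3\})$ in the approximation ratio for set functions under a cardinality constraint. It is not a bound in terms of $LD^2$, and our construction is different.

## 3 Continuous Submodularity

Let $\mathcal X=\prod_{i=1}^n[0,\bar x_i]$, let $\mathcal C\subseteq\mathcal X$ be compact and convex, and let $F:\mathcal X\to\mathbb R_+$ be differentiable. Write $g=\nabla F$. The function is *monotone* if $g\ge0$, and *DR-submodular* if $x\le x'$ implies $g(x)\ge g(x')$. Integrating along a segment gives
$$\langle g(x'),x'-x\rangle\le F(x')-F(x)\le\langle g(x),x'-x\rangle\qquad(x\le x').\tag{2}$$
Fix a maximizer $y\in\mathcal C$, and define the *gap* and the *surplus*
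$$\mathrm{gap}(x)=\mathrm{OPT}-F(x),\qquad s(x)=\langle g(x),y\rangle-\mathrm{gap}(x).$$
The classical analysis uses only the fact that $s\ge0$.

## 4 Accelerated Stochastic Continuous Greedy

Let $L,D,\sigma$ be the constants in Assumptions 1–3 below. Given an integer $T$, put
$$h=1/T,\qquad \delta=LD^2h^3+\sigma D\sqrt h .$$
Throughout Sections 4 and 5 and their proofs, $T$ exceeds a sufficiently large absolute constant.

A point $v\in\mathcal C$ *maximizes* a concave function $\Psi$ *to tolerance* $\varepsilon$ if $\langle\nabla\Psi(v),u-v\rangle\le\varepsilon$ for all $u\in\mathcal C$. If $\nabla\Psi$ is $\beta$-Lipschitz, Frank–Wolfe finds such a point with $O(1+\beta D^2/\varepsilon)$ linear optimizations (Jaggi, 2013, Theorem 2). If $\Psi(v)=\langle a,v\rangle-B(v,v')$ for a Bregman divergence $B$, the three-point identity gives
$$\langle a,u-v\rangle\le B(u,v')-B(u,v)-B(v,v')+\varepsilon\qquad(u\in\mathcal C).\tag{3}$$

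The basic routine follows a direction $v\in\mathcal C$ and keeps the last $\eta$ units of its path provisional. When the direction changes, the provisional part changes with it.

> **Algorithm 1 (Pass).** *Input:* start $b$, duration $\rho$, step $\eta$, center $p$, scale $\mu\ge1$, Bregman divergences $B_k$.
>
> Let $\tau_0=0$, let $\tau_1<\dots<\tau_{\bar k}$ be the arrivals of a Poisson process of rate $1/\eta$ on $(0,\rho]$, and let $\tau_{\bar k+1}=\rho$. Set $v_{-1}=p$. Let $v(\tau)=v_k$, where $k\le\bar k$ is the last index with $\tau_k\le\tau$, and define
> $$x(\tau)=b+\int_0^\tau v,\qquad z(\tau)=x(\tau)+\eta v(\tau).$$
> For $k=0,\dots,\bar k$:
> 1. Draw a stochastic gradient $\hat g_k$ at $q_k$, where $q_0=b$ and $q_k=x(\tau_k)+\eta v_{k-1}$ for $k\ge1$.
> 2. With $a_k=\eta e^{\tau_k+\eta}$, let $v_k$ maximize, to tolerance $\mu h\delta$,
> $$a_k\langle\hat g_k,v\rangle-B_k(v,v_{k-1})-\tfrac{\delta}{2D^2}\|v-v_{k-1}\|^2 .$$
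>
> *Output:* $z(\rho)$ and $c=\sum_ka_k\hat g_k$.

A *short pass* uses $\eta=h^{3/2}$, $p=0$, $\mu=1$ and $B_k(v,v')=\frac32L\eta^2\|v-v'\|^2$.

One Euclidean pass with $\eta=h$ already has error $O(LD^2/T^2+\sigma D/\sqrt T)$, by Lemma 2 below. To reach $1/T^3$ we charge this error to the surplus, which faces two obstacles.

First, coordinates with small partial derivatives produce little surplus. We regularize them less. For a vector $\theta>0$ and scalars $t,u,v\ge0$, define
$$\phi_i(t)=\min\{t,\theta_i^{3/4}t^{1/4}\},\qquad K_i(u,v)=\int_v^u(\phi_i(t)-\phi_i(v))\,dt .$$
For vectors, let $K(u,v)=\sum_iK_i(u_i,v_i)$ and $\phi(v)=(\phi_i(v_i))_i$.

Second, a partial derivative may vanish before any surplus is collected. We therefore borrow a small vector $w$ at the start of a pass and return it at the end. This is profitable on coordinates whose derivatives have dropped in the meantime.

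Fix the constants $\Lambda=4000$, $A=\Lambda^2$ and $\kappa=1/(5A)$. Let $J$ be the least integer with $(1+\kappa)^J\ge T$, and let $\mu_j=(1+\kappa)^{j/10}$.

> **Algorithm 2 (ASCG).**
> 1. Draw $\rho_0$ from the exponential distribution with mean $h^{3/5}$. Let $x_0$ be the output point of a short pass from $0$ of duration $\rho_0$. Put $t_0=\rho_0+h^{3/2}$.
> 2. Draw a stochastic gradient $\hat g$ at $x_0$. Set $\hat G_i=|\hat g_i|+Lh^3D/\sqrt n$, $\theta=\hat G/(Lh)$ and $p_0=0$.
> 3. For $j=0,\dots,J-1$, with $p=p_j$, $\mu=\mu_j$, $\eta=\sqrt\mu\,h$ and $U=L\eta^2$:
>
>    (a) Set $\lambda=(\phi(p)/\theta)\wedge h^{-1/3}$ and $w=\Lambda\mu h\,\lambda p$.
>
>    (b) Run a pass from $b=x_0+w$, of duration $\rho=1-\sqrt h-t_0-\eta$, with $B_k=U\sum_i\alpha_{k,i}K_i$, where
>    $$\alpha_{k,i}=A\Big(2-\tau_k+\sum_{\ell\ge0}2^{-\ell}\,\mathbf 1\{v_{k',i}\le16^\ell\theta_i\text{ for all }0\le k'<k\}\Big).$$
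>    Record $x^{(j)}=z(\rho)-w$.
>
>    (c) Draw a stochastic gradient $\hat g'$ at $x(1/2)$. Let $f$ and $f'$ be $\hat g_0/\hat G$ and $\hat g'/\hat G$, clipped to $[0,1]^n$. Let $I$ be the set of $i$ for which both $\int_0^{1/4}v_i$ and $\int_{1/2}^{3/4}v_i$ are at least $p_i/32$. Set
>    $$r=U\big[6\Lambda(1-f+f'1_I)\,\theta\lambda-\phi(p)\big].$$
>    (d) Let $p_{j+1}$ maximize $\langle c-r,v\rangle-5AU\,K(v,p)$ to tolerance $\mu h\delta$.
> 4. Choose $j<J$ with probability $\pi_j\propto(1+\kappa)^{-j}/\mu_j$. Return the output point of a short pass from $x^{(j)}$ of duration $\sqrt h-h^{3/2}$.
>
> *Safeguard.* Draw $\rho_0$ and all arrival times in advance. Let $C_0=2+\sum_{j\ge0}\mu_j^{-1/2}$, an absolute constant. If $\rho_0>\sqrt h$, or if there are more than $2C_0T$ arrivals in total, skip Steps 1–4. Instead, draw one stochastic gradient $\hat g$ at $0$ and return a maximizer of $\langle\hat g,v\rangle$ over $\mathcal C$.

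For $j<J$ we have $\mu_j\le h^{-1/10}$. Hence, for large $T$,
$$\Lambda\mu h\lambda_i\le\Lambda\mu h^{2/3}\le\Lambda h^{17/30}\le\sqrt h,\qquad w\le\sqrt h\,p,\qquad \rho\ge3/4.\tag{4}$$
By convexity, $x_0\in t_0\mathcal C$ and $x^{(j)}\in(1-\sqrt h)\mathcal C$, so the output lies in $\mathcal C$. Every query point is nonnegative and lies below a point of $\mathcal C$, so it belongs to $\mathcal X$.

## 5 Convergence Analysis

**Assumption 1.** Every $x\in\mathcal C$ satisfies $\|x\|\le D$.

**Assumption 2.** $F$ is monotone and DR-submodular, and $g$ is $L$-Lipschitz on $\mathcal X$.

**Assumption 3.** Conditionally on the past, a stochastic gradient $\hat g$ at $x$ satisfies $\mathbb E\hat g=g(x)$ and $\mathbb E\|\hat g-g(x)\|^2\le\sigma^2$.

Nothing is assumed about the individual functions $\tilde F(\cdot,z)$. We first record two properties of the surplus.

**Lemma 1.** *For $x\le x'$ in $\mathcal X$,*
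$$s(x)\ge\langle g(x),x\wedge y\rangle\ge0,\qquad\langle g(x)-g(x'),y\rangle\le s(x)+\langle g(x),x'-x\rangle .$$

*Proof.* By monotonicity and (2), $\mathrm{OPT}\le F(x\vee y)\le F(x)+\langle g(x),y-x\wedge y\rangle$. This is the first claim. The left side of the second equals $s(x)-s(x')+F(x')-F(x)$. Now use $s(x')\ge0$ and (2). ∎

The next lemma shows that a pass has no time-discretization error, and that it collects the surplus along its path.

**Lemma 2.** *Consider a pass with $b\ge0$, $p\in\mathcal C\cup\{0\}$, $\rho+\eta\le1$, $\rho/\eta\le T$ and $\eta\le\sqrt\mu\,h$. Suppose that $b+(\rho+\eta)v$ lies below a point of $\mathcal C$ for every $v\in\mathcal C$. Fix $\theta\in(0,\infty]^n$ and put $m=v_0\vee\dots\vee v_{\bar k}$. Then every random $u\in\mathcal C$, which may depend on the whole pass, satisfies*
$$\mathbb E\big[e^{\rho+\eta}\mathrm{gap}(z(\rho))\big]\le\mathrm{gap}(b)+\mathbb E\Big[\langle c,y-u\rangle+R+S-\int_0^\rho s(z(\tau))\,d\tau\Big]+O(\mu\delta),$$
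*where*
$$R=B_0(u,p)-\sum_{k=0}^{\bar k}\big[(B_k-B_{k+1})(u,v_k)+B_k(v_k,v_{k-1})\big],$$
$$S=\tfrac32L\eta^2\Big(\|v_0\wedge\theta\|^2+\sum_{k=1}^{\bar k}\|v_k\wedge\theta-v_{k-1}\wedge\theta\|^2\Big)+15\eta\langle g(b),(m-\theta)_+\rangle .$$

*Proof.* See Section 8.1. ∎

For a short pass with $\rho\le\sqrt h$, take $u=y$ and $\theta=\infty$. Then $R+S=B_0(y,0)\le\frac32\delta$, so
$$\mathbb E\big[e^{\rho+\eta}\mathrm{gap}(z(\rho))\big]\le\mathrm{gap}(b)-\mathbb E\int_0^\rho s(z(\tau))\,d\tau+O(\delta).\tag{5}$$

For the passes in Step 3, define the potential $\Pi(p)=Lh^2[K(y,0)-K(y,p)]$. Then $\Pi(0)=0$ and $\Pi(p)\le Lh^2D^2/2$. The next lemma bounds the loss of a pass by the amount by which $\Pi$ grows *beyond a fixed factor*.

**Lemma 3.** *Condition on Step 1, with $\rho_0\le\sqrt h$, and run Steps 2 and 3 without the safeguard. For every $j<J$,*
$$\mathbb E\big[e^{1-\sqrt h-t_0}\mathrm{gap}(x^{(j)})\big]\le\mathrm{gap}(x_0)+5A\mu_j\,\mathbb E\big[\Pi(p_{j+1})-(1+\kappa)\Pi(p_j)\big]+6\Lambda\mu_jh^{2/3}s(x_0)+O(\mu_j^2\delta).$$

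*Proof.* See Section 8.2. ∎

Since $\Pi$ is bounded, it cannot keep growing geometrically. This gives the main result.

**Theorem 4.** *Under Assumptions 1–3, ASCG uses $O(T)$ stochastic gradients and $O(T^3)$ linear optimizations in the worst case. Its output $x_{\rm out}\in\mathcal C$ satisfies*
$$\mathbb E F(x_{\rm out})\ge\Big(1-\frac1e\Big)\mathrm{OPT}-O\Big(\frac{LD^2}{T^3}+\frac{\sigma D}{\sqrt T}\Big).$$

*Proof.* First ignore the safeguard, and let $\mathcal E$ be the event $\rho_0\le\sqrt h$. View Step 1 as a short pass of duration $\sqrt h$ stopped at the independent time $\rho_0$. Since $\rho_0$ is exponential,
$$\mathbb E\int_0^{\rho_0\wedge\sqrt h}s(z(\tau))\,d\tau=\int_0^{\sqrt h}e^{-\tau/h^{3/5}}\,\mathbb E s(z(\tau))\,d\tau=h^{3/5}\,\mathbb E[s(x_0);\mathcal E].$$
Gaps along the pass are nonnegative, so (5) gives
$$\mathbb E[e^{t_0}\mathrm{gap}(x_0);\mathcal E]\le\mathrm{gap}(0)-h^{3/5}\,\mathbb E[s(x_0);\mathcal E]+O(\delta).\tag{6}$$

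Next, average Lemma 3 with the weights $\pi_j$. Their normalizing constant is at least $1$, and $\sum_j\pi_j\mu_j^2\le\sum_j(1+\kappa)^{-0.9j}=O(1)$. The potential terms telescope to at most $5A(1+\kappa)^{1-J}Lh^2D^2/2=O(\delta)$. Multiplying by $e^{t_0}$, we obtain for the random index $j$, conditionally on Step 1,
$$\mathbb E\big[e^{1-\sqrt h}\mathrm{gap}(x^{(j)})\big]\le e^{t_0}\mathrm{gap}(x_0)+O(h^{2/3})s(x_0)+O(\delta).$$
For large $T$, the coefficient $O(h^{2/3})$ is at most $h^{3/5}$, so (6) absorbs the surplus term. Applying (5) to the final pass yields
$$e\,\mathbb E[\mathrm{gap}(x_{\rm out});\mathcal E]\le\mathrm{gap}(0)+O(\delta)\le\mathrm{OPT}+O(\delta).$$

Now restore the safeguard. We have $\Pr(\mathcal E^c)=\exp(-T^{1/10})$. Given $\rho_0\le\sqrt h$, the number of arrivals is Poisson with mean at most $C_0T$. The safeguard therefore fires with probability $O(h^3)$. When it fires, its output $v$ satisfies
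$$\mathbb EF(v)\ge F(0)+\langle g(0),y\rangle-\sigma D-LD^2/2\ge\mathrm{OPT}-\sigma D-LD^2/2 .$$
Gaps of feasible points are nonnegative, so the safeguard adds at most $O(\delta)$ to the expected gap.

There are at most $2C_0T+O(J)=O(T)$ queries and subproblems. Each $\phi_i$ is $1$-Lipschitz and $\alpha_{k,i}\le4A$, so each subproblem has an $O(\mu Lh^2+\delta/D^2)$-Lipschitz gradient. At tolerance $\mu h\delta$, it needs $O(LhD^2/\delta+1/h)=O(T^2)$ linear optimizations. ∎

**Corollary 5.** *The value $(1-1/e)\mathrm{OPT}-\epsilon$ can be reached in expectation with $O(1+(LD^2/\epsilon)^{1/3}+\sigma^2D^2/\epsilon^2)$ stochastic gradients and $O(1+LD^2/\epsilon)$ linear optimizations.*

*Proof.* Take $T=\Theta(1+(LD^2/\epsilon)^{1/3})$. Answer each query by the mean of $M=\Theta(1+\sigma^2D^2/(\epsilon^2T))$ samples, and apply Theorem 4 with $\sigma/\sqrt M$ in place of $\sigma$. ∎

## 6 Lower Bounds

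The *deficit* of a randomized algorithm with output $x\in\mathcal C$ is $(1-1/e)\mathrm{OPT}-\mathbb EF(x)$.

**Theorem 6.** *Fix $L,D>0$, $\sigma\ge0$ and $N\ge1$. In each case below, every algorithm has the stated deficit on some instance satisfying Assumptions 1–3.*

*(a) With $N$ exact value-and-gradient queries in $\mathcal X$ and full knowledge of $\mathcal C$, the deficit is $\Omega(LD^2/N^3)$.*

*(b) With $N$ stochastic gradient queries and full knowledge of $\mathcal C$, the deficit is $\Omega(\sigma D/\sqrt N)$.*

*(c) If the output is a convex combination of an initial vertex and the vertices returned by $N$ linear optimizations, the deficit is $\Omega(LD^2/N)$.*

Parts (b) and (c) adapt known arguments (Hassani et al., 2020; Jaggi, 2013) and are proved in Section 8.4. For (a), we build a chain of hidden pointers in which a query reveals only the next pointer. Leaving the chain incurs a penalty, and following it to the end takes too many queries. The notation below is local to this construction.

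Let $T=N+1$ and $k=100T$, and let $R$ be a large integer. Take a finite uniform probability space $W$ with mutually independent events $E_r,S_r,V_r$, for $r\in[R]$, of probabilities $1/k$, $1/2$ and $1/k$. Write $\int$ for the average over $W$. A point of $\mathcal X$ is a tuple of functions $x_1,\dots,x_T:W\to[0,2k^2]$. We use the inner product $\frac1T\sum_j\int x_jx'_j$, which is a multiple of the Euclidean one. Rescaling $x$ and $F$ then produces any prescribed $L$ and $D$.

For a secret $\mathbf r=(r_1,\dots,r_T,r_*)\in[R]^{T+1}$, with $r_0=1$, put
$$A_j=E_{r_{j-1}}\setminus S_{r_j},\qquad B_j=E_{r_{j-1}}\cap S_{r_j}\cap V_{r_*},\qquad y^{\mathbf r}=(2k^2\,1_{B_j})_{j\le T}.$$
Let $\mathcal C$ be the convex hull of all the points $y^{\mathbf r}$. It does not depend on the secret, and $D^2=2k^2$. (Taking its convex hull with a tiny cube gives it an interior and changes the estimates below arbitrarily little.)

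Let $\gamma=1-6/k$. Define $C^1$ functions $\psi$ and $\chi$ that vanish on $(-\infty,0]$ and satisfy
$$\psi'(t)=\min\{1/2,\,kt/12\}\quad(t\ge0),\qquad\chi(t)=-\gamma^{-1}\log(1-\gamma t)-t\quad(0\le t\le1).$$
Finally, set
$$t_j=\int x_j,\qquad a_j=\int_{A_j}x_j-\frac{t_j+1}k,\qquad b_j=\int_{B_j}x_j-\frac{t_j+1}k,$$
$$F_{\mathbf r}(x)=\frac1T\sum_{j=1}^T\Big(1-e^{-t_j+\psi(a_j)-\chi(b_j)}\Big).$$
Note that $b_j\le1$ on $\mathcal X$.

**Lemma 7.** *$F_{\mathbf r}$ takes values in $[0,1]$, is monotone and DR-submodular, and has a $5$-Lipschitz gradient. Moreover, $F_{\mathbf r}(y^{\mathbf r})\ge1-8/k$.*

*Proof.* See Section 8.3. ∎

*Proof of Theorem 6(a).* Fix the algorithm's random bits and draw $\mathbf r$ uniformly. Below, $o(1)$ refers to $R\to\infty$ with $T$ fixed, uniformly over algorithms.

Call an index $r$ *exceptional* for $x$ if, for some $j$, either $\int_{E_r}x_j$ or $\int_{V_r}x_j$ exceeds $(t_j+1)/k$. The functions $1_{E_r}-1/k$ and $1_{V_r}-1/k$ are orthogonal and have norm at most $1$. By Bessel's inequality, each $x\in\mathcal X$ has at most $4Tk^6$ exceptional indices. If $r_{j-1}$ is not exceptional, then $a_j\le0$. If $r_*$ is not exceptional, then every $b_j\le0$.

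Let $F^{(i)}$ be $F_{\mathbf r}$ with all $\chi$ terms deleted, along with the terms $\psi(a_j)$ for $j>i$. It depends only on $r_1,\dots,r_i$. Run the algorithm, answering its $i$th query according to $F^{(i)}$. That query then depends only on $r_1,\dots,r_{i-1}$, and the output $x$ depends only on $r_1,\dots,r_{T-1}$.

By a union bound, the following holds with probability $1-o(1)$: for every $i$, none of $r_i,\dots,r_T,r_*$ is exceptional for the $i$th query, and $r_*$ is not exceptional for $x$. On this event the run agrees with the run on $F_{\mathbf r}$, and all $\chi$ terms vanish at $x$.

Write $x$ as a convex combination of points $y^{\mathbf r'}$, with weights determined by $x$. The expected total weight of those with $r'_T=r_T$ is $1/R$. For any other $\mathbf r'$, let $j\le T$ be the first index with $r'_j\ne r_j$. Independence of the events gives $\int_{A_j}y_j^{\mathbf r'}=1/2$. Hence $\mathbb E\sum_j\int_{A_j}x_j\ge1/2-o(1)$.

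On $\mathcal C$ we have $t_j=1$. Also $\psi(t)\ge(t-3/k)/2$ for all $t$. Thus
$$\mathbb E\sum_j\psi(a_j)\ge\frac12\Big(\frac12-\frac{5T}k\Big)-o(1)=0.225-o(1).$$
Using $e^\psi\ge1+\psi$, the expected value of the output is at most $1-1/e-0.225/(eT)+o(1)$. By Lemma 7, $\mathrm{OPT}\ge1-0.08/T$. For large $R$, the average deficit is therefore at least $1/(40T)$. Since $LD^2=10^5T^2$, this is $\Omega(LD^2/N^3)$. Averaging over the random bits, some secret has at least this deficit. ∎

## 7 Conclusion

Theorems 4 and 6 show that the dimension-free minimax error for Problem (1), measured against $(1-1/e)\mathrm{OPT}$, is $\Theta(LD^2/N^3+\sigma D/\sqrt N)$. A single conditional gradient method is optimal in both gradient queries and linear optimizations. The result concerns oracle complexity: the method needs $L,D,\sigma$ as inputs, its constants are very large, and we make no claim about practical performance. The hard instances are high-dimensional and use a specially built polytope, so faster rates may be possible in low dimension or for matroid polytopes.

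## 8 Appendix

### 8.1 Proof of Lemma 2

**A change of direction.** Put $d(x,v)=\langle g(x)-g(x+\eta v),(v-\theta)_+\rangle\ge0$. We claim that
$$F(x+\eta v')-F(x+\eta v)\ge\eta\langle g(x+\eta v),v'-v\rangle-\tfrac{L\eta^2}2\|v'\wedge\theta-v\wedge\theta\|^2-\eta\,d(x,v)-\eta\,d(x,v').\tag{7}$$
Write $v=v\wedge\theta+\beta$ and $v'=v'\wedge\theta+\beta'$. Move from $x+\eta v$ to $x+\eta v'$ in three legs. All of them lie between $x$ and $x+\eta(v\vee v')$, and hence in $\mathcal X$.

1. Replace $v\wedge\theta$ by $v'\wedge\theta$, and use smoothness.
2. Lower $\beta$ to $\beta\wedge\beta'$. By (2), this loses at most $\eta\langle g(x),(\beta-\beta')_+\rangle\le\eta\langle g(x+\eta v),(\beta-\beta')_+\rangle+\eta\,d(x,v)$.
3. Raise $\beta\wedge\beta'$ to $\beta'$. This gains at least $\eta\langle g(x+\eta v'),(\beta'-\beta)_+\rangle\ge\eta\langle g(x+\eta v),(\beta'-\beta)_+\rangle-\eta\,d(x,v')$, because $g(x+\eta v)\le g(x)$.

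Adding the three estimates proves (7).

**The flow.** Let $\Gamma(\tau)=e^{\tau+\eta}\mathrm{gap}(z(\tau))$. Between arrivals,
$$\Gamma'=e^{\tau+\eta}\big(\langle g(z),y-v\rangle-s(z)\big).$$
For a bounded predictable process $Y$, the Poisson compensation formula reads $\mathbb E\int_0^\rho Y=\eta\,\mathbb E\sum_{k=1}^{\bar k}Y(\tau_k)$. The first part of $\Gamma'$ therefore contributes $\mathbb E\sum_{k\ge1}a_k\langle g(q_k),y-v_{k-1}\rangle$.

By (7), the jump of $\Gamma$ at $\tau_k$ is at most $-a_k\langle g(q_k),v_k-v_{k-1}\rangle$ plus $e$ times the three error terms. At time $0$, apply (7) with $v=0$ and $v'=v_0$. Since $\langle g(b),y\rangle\ge\mathrm{gap}(b)\ge0$ and $e^\eta(1-\eta)\le1$, we get $\Gamma(0)\le\mathrm{gap}(b)+a_0\langle g(b),y-v_0\rangle$ plus $e$ times the error terms.

Write $d(\tau)=d(x(\tau),v(\tau))$. The quadratic errors are covered by the first term $S_1$ of $S$. Thus
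$$\mathbb E\Gamma(\rho)\le\mathrm{gap}(b)+\mathbb E\Big[\sum_{k\ge0}a_k\langle g(q_k),y-v_k\rangle-\int_0^\rho s(z)+S_1+e\eta\sum_{k\ge1}d(\tau_k-)+e\eta\sum_{k\ge0}d(\tau_k)\Big].\tag{8}$$

**The terms $d$.** Call $\tau\in[0,\rho]$ *quiet* if there is no arrival in $(\tau,\tau+\eta]$. Given the history up to $\tau$, this has probability at least $1/e$. If $\tau$ is quiet, then $z(\tau)=x(\tau+\eta)$, so
$$d(\tau)\le\langle g(x(\tau))-g(x(\tau+\eta)),(m-\theta)_+\rangle .$$
Each coordinate of $g(x(\tau))$ is nonincreasing in $\tau$ and lies in $[0,g_i(b)]$. The intervals $(\tau_k,\tau_k+\eta]$ with $\tau_k$ quiet are disjoint. Hence
$$\mathbb E\sum_{k\ge0}d(\tau_k)\le e\,\mathbb E\langle g(b),(m-\theta)_+\rangle .$$
Also, $\int_0^\rho[g(x(\tau))-g(x(\tau+\eta))]\,d\tau\le\eta\,g(b)$. By the compensation formula,
$$\mathbb E\sum_{k\ge1}d(\tau_k-)=\frac1\eta\,\mathbb E\int_0^\rho d(\tau)\,d\tau\le e\,\mathbb E\langle g(b),(m-\theta)_+\rangle .$$
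Since $2e^2<15$, the last three terms of (8) have expectation at most $\mathbb ES$.

**The linear terms.** Let $\xi_k=\hat g_k-g(q_k)$. Then
$$\langle g(q_k),y-v_k\rangle=\langle\hat g_k,y-u\rangle+\langle\hat g_k,u-v_k\rangle-\langle\xi_k,y-v_{k-1}\rangle+\langle\xi_k,v_k-v_{k-1}\rangle .$$
Multiply by $a_k$ and sum over $k$. The first terms give $\langle c,y-u\rangle$, and the third terms have mean zero. By (3), the second terms sum to at most
$$R+2\delta-\frac{\delta}{2D^2}\sum_k\|v_k-v_{k-1}\|^2+(\bar k+1)\mu h\delta .$$
By Young's inequality, the fourth terms sum to at most
$$\frac{\delta}{2D^2}\sum_k\|v_k-v_{k-1}\|^2+\frac{e^2\eta^2D^2}{2\delta}\sum_k\|\xi_k\|^2 .$$
Finally, $\mathbb E\bar k\le T$, $\eta^2\le\mu h^2$ and $h\sigma^2D^2\le\delta^2$. The remaining terms therefore have expectation $O(\mu\delta)$. ∎

### 8.2 Proof of Lemma 3

Write $p=p_j$, $u=p_{j+1}$, $z=z(\rho)$ and $G=g(x_0)$. Put $\omega_i(t)=t\phi_i(t)$. Note that $U=\mu Lh^2$, $U\theta=\mu h\hat G$ and $\hat Gw=\Lambda U\theta\lambda p$.

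**Scalar facts.** We drop the coordinate index. For $a,a'\ge0$,
$$(a\wedge\theta-a'\wedge\theta)^2\le2K(a,a'),\tag{9}$$
$$a\vee a'\ge2(a\wedge a')\ \Longrightarrow\ \omega(a\vee a')\le32K(a,a'),\tag{10}$$
$$\omega(a\vee a')\le4\omega(a\wedge a')+32K(a,a').\tag{11}$$
Inequality (9) holds because $\phi'=1$ on $[0,\theta)$. For (10), put $M=a\vee a'$. Then $\phi'\ge\phi(M)/(4M)$ on $(0,M)$, so $K(a,a')\ge(a-a')^2\phi(M)/(8M)$. Inequality (11) follows from (10) and $\omega(2t)\le4\omega(t)$. We also have
$$\phi(p)-hp\le\theta\lambda\le\phi(p),\qquad\theta\lambda^2\le p.\tag{12}$$
Indeed, if the cap on $\lambda$ is active, then $p\ge\theta h^{-4/3}$, so $\phi(p)\le hp$. The last bound follows from $\phi(p)^2\le\theta p$.

**Borrowing and returning $w$.** By (2), $\mathrm{gap}(b)\le\mathrm{gap}(x_0)-\langle g(b),w\rangle$. By (4), we have $w_i\le p_i/32\le\int_{1/2}^{3/4}v_i$ for $i\in I$. Hence $z-w1_I\ge x(1/2)$. Since also $z-w\ge x_0$,
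$$F(z)-F(z-w)\le\langle g(x(1/2)),w1_I\rangle+\langle G,w1_{I^c}\rangle .$$
By (3), Step 3(d) gives
$$\langle c,y-u\rangle\le\langle r,y-u\rangle+5A\mu[\Pi(u)-\Pi(p)]-5AU\,K(u,p)+\mu h\delta .$$
The hypotheses of Lemma 2 hold by (4), conditionally on the history before the pass. Combining these bounds,
$$\mathbb E[e^{\rho+\eta}\mathrm{gap}(z-w)]\le\mathrm{gap}(x_0)+5A\mu\,\mathbb E[\Pi(u)-\Pi(p)]+\mathbb E[V+W]+O(\mu\delta),\tag{13}$$
where
$$V=-\langle g(b),w\rangle+3\langle g(x(1/2)),w1_I\rangle+3\langle G,w1_{I^c}\rangle+R+S-5AU\,K(u,p)-\langle r,u\rangle,$$
$$W=\langle r,y\rangle-\int_0^\rho s(z(\tau))\,d\tau .$$

**Estimation errors.** Let $\zeta=|\hat G-G|+|\hat g_0-g(b)|+|\hat g'-g(x(1/2))|$. Then $D\sqrt h\,(\mathbb E\|\zeta\|^2)^{1/2}=O(\delta)$. Both $g(b)$ and $g(x(1/2))$ lie in $[0,G]$, so
$$|f\hat G-g(b)|\le\zeta,\qquad|f'\hat G-g(x(1/2))|\le\zeta .$$
In the first three terms of $V$, replace the gradients by $f\hat G$, $f'\hat G$ and $\hat G$. In $S$, use $g(b)\le\hat G+\zeta$ and $\eta\hat G\le U\theta$. Since $\|w\|\le\sqrt h\,D$ and $\mathbb E\|m\|^2\le(T+1)D^2$, these replacements cost $O(\mu\delta)$ in expectation.

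Next, replace $\theta\lambda$ by $\phi(p)$ throughout $V$. By (12), this costs $O(UhD^2)=O(\mu\delta)$.

**Bounding $V$.** The resulting expression is a sum over coordinates. Fix a coordinate and drop its index. If $m>\theta$, let $\ell$ be the largest integer with $m>16^\ell\theta$, and let $m'$ be the first of $v_0,v_1,\dots$ that exceeds $16^\ell\theta$. Define
$$\mathcal K=K(u,p)+\int_0^\rho K(u,v(\tau))\,d\tau+\sum_{k\ge0}K(v_k,v_{k-1})+2^{-\ell}K(u,m'),$$
omitting the last term if $m\le\theta$.

We have $\alpha_0=4A$ and $\alpha_k\ge A$. The difference $\alpha_k-\alpha_{k+1}$ is at least $A(\tau_{k+1}-\tau_k)$, with an additional $A2^{-\ell}$ at the step that produces $m'$. So this coordinate contributes at most $-AU\mathcal K$ to $R-5AU\,K(u,p)$. We need four further estimates.

(i) By (11), each of $\omega(u)$, $\omega(v_0)$ and $u\phi(p)$ is at most $4\omega(p)+32\mathcal K$.

(ii) We have $u\phi(p)\ge\omega(p)/2-16\mathcal K$. This is immediate if $u\ge p/2$, and follows from (10) otherwise.

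(iii) If $m>\theta$, then $m<16m'$ and $\phi(m')\ge2^\ell\theta$. By (11) and (i),
$$\theta m\le16\cdot2^{-\ell}\omega(m')\le64\,\omega(u)+512\mathcal K\le256\,\omega(p)+2560\mathcal K .$$
Together with (9) and $(v_0\wedge\theta)^2\le\omega(v_0)$, this bounds the contribution to $S$ by $U(3846\,\omega(p)+38451\mathcal K)$. The same bound holds if $m\le\theta$.

(iv) Outside $I$, we have $\omega(p)\le1024\mathcal K$. If $u\le p/2$, this follows from (10). Otherwise, note that $v(\tau)<p/4$ on a set of measure at least $1/8$. On that set, (10) gives $\omega(p)\le4\omega(u)\le128K(u,v(\tau))$.

The total contribution of the coordinate, divided by $U$, is therefore at most
$$\Lambda(-f+3f'1_I+3\cdot1_{I^c})\,\omega(p)-6\Lambda(1-f+f'1_I)\,u\phi(p)+u\phi(p)+3846\,\omega(p)+(38451-A)\mathcal K .$$
By (i), (ii) and (iv), this is at most
$$(3850-\Lambda)\,\omega(p)+(3264\Lambda+38483-A)\mathcal K\le-\omega(p).$$
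Hence
$$\mathbb EV\le-U\,\mathbb E\sum_i\omega_i(p_i)+O(\mu\delta).\tag{14}$$

**Bounding $W$.** Put $\beta_i=6\Lambda\mu h\lambda_i$, so that $\beta_i\le6\sqrt h\le1/20$. Then
$$\langle r,y\rangle=\underbrace{\sum_i\beta_i(1-f_i)\hat G_iy_i}_{W_1}+\underbrace{\sum_{i\in I}\beta_if'_i\hat G_iy_i}_{W_2}-U\langle\phi(p),y\rangle .$$
We have $K(y,0)-K(y,p)=\langle\phi(p),y\rangle-K(0,p)$. The last term of the display is therefore at most $-\mu\Pi(p)=-5A\mu\kappa\,\Pi(p)$.

By Lemma 1,
$$W_1\le6\Lambda\mu h^{2/3}\langle G-g(b)+2\zeta,y\rangle\le6\Lambda\mu h^{2/3}\big(s(x_0)+\langle\hat G,w\rangle+\langle\zeta,2y+w\rangle\big).$$
Here $\langle\hat G,w\rangle\le\Lambda U\sum_i\omega_i(p_i)$, and $6\Lambda^2\mu h^{2/3}\le1$ for large $T$. Thus
$$\mathbb EW_1\le6\Lambda\mu h^{2/3}s(x_0)+U\,\mathbb E\sum_i\omega_i(p_i)+O(\delta).\tag{15}$$

For $W_2$, let $o=x(1/4)\wedge y$ and consider $i\in I$. There are two cases.

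- If $\beta_iy_i\le o_i/20$, the $i$th term is at most $g_i(x(1/2))\,o_i/20+6\sqrt h\,\zeta_iy_i$.
- Otherwise, $\beta_i\le1/20$ forces $x_i(1/4)<20\beta_iy_i$. Then $\lambda_i>0$ and $p_i\le640\beta_iy_i$. By (12), $\theta_i\lambda_i\le p_i/\lambda_i\le3840\Lambda\mu hy_i$. The $i$th term is then at most $6\Lambda U\theta_i\lambda_iy_i=O(\mu^2Lh^3y_i^2)$.

Summing over $i\in I$,
$$W_2\le\tfrac1{20}\langle g(x(1/2)),o\rangle+6\sqrt h\,\langle\zeta,y\rangle+O(\mu^2\delta).$$

Let $Z$ be the set of quiet times in $[1/4,1/2-\eta]$. For $\tau\in Z$ we have $x(1/4)\le z(\tau)\le x(1/2)$, so Lemma 1 gives $s(z(\tau))\ge\langle g(x(1/2)),o\rangle$. On the event $|Z|\ge1/20$, the integral of the surplus therefore covers the first term in the bound on $W_2$.

We have $\mathbb E|Z|=(1/4-\eta)/e>0.08$. Quietness at two times more than $\eta$ apart is independent, so $\operatorname{Var}|Z|=O(\eta)$. By Chebyshev's inequality, $\Pr(|Z|<1/20)=O(\eta)$. On that event we use the deterministic bound $W_2\le6\Lambda U\langle p,y\rangle\le6\Lambda UD^2$. Since $\eta UD^2=O(\mu^2\delta)$,
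$$\mathbb E\Big[W_2-\int_0^\rho s(z(\tau))\,d\tau\Big]\le O(\mu^2\delta).\tag{16}$$
Substitute (14)–(16), and the bound on $-U\langle\phi(p),y\rangle$, into (13). The sums of $\omega_i(p_i)$ cancel, and the lemma follows. ∎

### 8.3 Proof of Lemma 7

Fix a layer and drop its index. Let $H=t-\psi(a)+\chi(b)$, $\alpha=1_A-1/k$ and $\beta=1_B-1/k$. Wherever the derivatives exist,
$$0\le\psi'\le\tfrac12,\qquad0\le\psi''\le\tfrac k{12},\qquad1\le1+\chi'\le\tfrac k6,\qquad0\le\chi''\le(1+\chi')^2 .$$
In $L^2(W)$,
$$\nabla H=1-\psi'\alpha+\chi'\beta,\qquad\nabla^2H=-\psi''\,\alpha\otimes\alpha+\chi''\,\beta\otimes\beta .$$
Thus $\nabla H\ge1-\frac12-\frac16=\frac13$ everywhere. As $H(0)=0$, the function $1-e^{-H}$ is monotone and takes values in $[0,1]$. Its Hessian is $e^{-H}(\nabla^2H-\nabla H\otimes\nabla H)$. We check that every entry is nonpositive.

- If both coordinates lie in $B$, then neither lies in $A$. The entry of $\nabla^2H$ is at most $(1+\chi')^2(1-1/k)^2$, while $\nabla H\ge(1+\chi')(1-1/k)$ on $B$.
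- Otherwise, the entry of $\nabla^2H$ is at most $\frac1{12}+\frac1{36}=\frac19$, while each factor $\nabla H$ is at least $\frac13$.

Next, $\|\alpha\|^2=1/(2k)$ and $\|\beta\|^2\le3/(2k^2)$. Hence $\|\nabla H\|\le2$ and $\|\nabla^2H\|\le1/12$, so the Hessian of $1-e^{-H}$ has norm at most $5$. The gradient is continuous, and the Hessian exists outside finitely many hyperplanes. Integration along segments therefore gives DR-submodularity and $5$-smoothness. Both properties pass to $F_{\mathbf r}$ in the chosen inner product.

At $y^{\mathbf r}$ we have $t=1$, $a<0$ and $b=1-2/k$. Therefore
$$e^{-H}=e^{b-1}(1-\gamma b)^{1/\gamma}\le1-\gamma b\le8/k .\qquad∎$$

### 8.4 Proof of Theorem 6(b) and (c)

In both parts, $\mathcal X=[0,D]^n$ and $\mathcal C=\mathrm{conv}\{0,De_1,\dots,De_n\}$.

For (b), take $n=2$, $q=1/(10N)$ and $F(x)=\sigma\sqrt q\,x_i$, with $i$ uniform in $\{1,2\}$. The oracle returns $(\sigma/\sqrt q)e_i$ with probability $q$, and $0$ otherwise. It is unbiased and has variance at most $\sigma^2$. With probability at least $0.9$, independently of $i$, all $N$ answers are zero. Hence $\mathbb EF(x)\le0.55\,\mathrm{OPT}$, where $\mathrm{OPT}=\sigma D/\sqrt{10N}$. The deficit is at least $\sigma D/(40\sqrt N)$.

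For (c), take $n=2(N+1)$ and $F(x)=L\sum_i\int_0^{x_i}(D/n-t)_+\,dt$. This function satisfies Assumption 2, and $\mathrm{OPT}=LD^2/(2n)$. The output has at most $n/2$ nonzero coordinates, so its value is at most $\mathrm{OPT}/2$. The deficit is at least $LD^2/(31(N+1))$. ∎
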